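\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\KP}{\mathcal{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Peak}{Peak}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LLT}{LLT}

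\begin{document}

\title[Shifted LLT polynomials]{Shifted LLT polynomials and Schur $Q$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend LLT positivity to type B. Given a shifted shape and a
  tuple of partitions and ribbons, we enumerate standard fillings by
  their peak sets and by the LLT attacking statistic. The result is a
  $q$-analog of a product of Schur $Q$-functions. We prove that it is
  symmetric and that its Schur $Q$-coefficients are polynomials in $q$
  with nonnegative integer coefficients. The proof combines a vanishing
  theorem for modules over a parabolic subgroup with the positivity of
  Schubert classes on the Lagrangian Grassmannian.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Graded multiplicities in representation theory and geometry often
appear as the Schur coefficients of a generating function for tableaux.
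In such cases the quasisymmetric expansion is known from the start, and
the difficulty is to show that the Schur coefficients are nonnegative.
A central example is the family of $q$-analogs of products of Schur
functions introduced by Lascoux, Leclerc and Thibon \cite{LLT}. These
LLT polynomials were proved Schur positive using Kazhdan--Lusztig
theory, by Leclerc and Thibon \cite{LT} for partitions and by Grojnowski
and Haiman \cite{GH} for skew shapes. The case of ribbons implies
Macdonald positivity \cite{HHL}.

LLT polynomials were a principal motivation for dual equivalence
\cite{Assaf15}. Assaf \cite{Assaf18} extended dual equivalence to
shifted tableaux as a tool for proving Schur $P$- and $Q$-positivity,
and applied it to products of Schur $P$-functions. This leads one to ask
for a type B analog of LLT positivity itself. Kantarc{\i} O\u{g}uz
\cite{Oguz} introduced shifted ribbon tableaux, whose quotients involve
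one shifted shape together with ordinary shapes. Tudose and Zabrocki
\cite{TZ} and Wan and Wang \cite{WW} studied $q$-analogs of
Hall--Littlewood type. One can also obtain Schur $Q$-positive functions
by applying the homomorphism $\theta: h_n\mapsto Q_{(n)}$ to an ordinary
LLT polynomial, but then no shifted shape takes part.

In this paper, we let a shifted shape interact with the other shapes
through the LLT statistic. Our main result, Theorem~\ref{thm:main}, is
that the resulting functions are symmetric and Schur $Q$-positive
whenever the other shapes are partitions or ribbons. Their coefficients
of $q^d$ are not in general images of Schur positive functions under
$\theta$, so this is not a formal consequence of LLT positivity. The
proof is algebraic. It does not produce a shifted dual equivalence or a
tableau rule, and it does not cover arbitrary skew shapes.

We replace the rows of the shifted shape with auxiliary variables, in
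the spirit of the partially symmetric functions of Carlsson and Mellit
\cite{CM} and the flagged LLT polynomials of \cite{BHMPS}. We show that
the function so obtained pairs nonnegatively with Schubert polynomials.
For this we build on the model of Masuda and Sato \cite{MS} for
unicellular LLT polynomials and on Watanabe's work \cite{W15,W16} on
Kra\'skiewicz--Pragacz modules. We then show that extracting a Schur
$Q$-coefficient amounts to pairing with a nonnegative sum of Schubert
polynomials.

Sections~\ref{s:tableaux} and \ref{s:LLT} contain the definitions and
the main theorem. In Section~\ref{s:crossing}, we determine the effect
of moving a cell across a diagonal. In Sections~\ref{s:modules} and
\ref{s:vanishing}, we realize this recurrence by modules when the
unshifted shapes are single cells, and we prove a vanishing theorem for
them. In Section~\ref{s:gluing}, we glue cells into partitions and
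ribbons. In Section~\ref{s:positivity}, we deduce Schur $Q$-positivity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tableaux and quasisymmetric functions}
\label{s:tableaux}

The \emph{diagram} of a partition $\lambda$ consists of the cells
$(i,j)$ with $1\le j\le\lambda_i$. The \emph{shifted diagram} of a
strict partition $\mu$ consists of the cells $(i,j)$ with
$i\le j<i+\mu_i$. A \emph{ribbon} is a connected skew diagram with no
$2\times2$ square. The cell $(i,j)$ lies on \emph{diagonal} $j-i$. The
number of cells of the shifted diagram on diagonal $d\ge0$ is
\[ n_d(\mu)=\#\{i\mid \mu_i>d\}. \]

We follow \cite{Mac} for the ring $\Lambda$ of symmetric functions, with
Hall inner product $\langle\ ,\ \rangle$, and for its subring $\Gamma$
spanned over $\Z$ by the Schur $Q$-functions. For
$D\subseteq\{1,\dots,n-1\}$, let $F_D$ be the fundamental quasisymmetric
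function of degree $n$, and set
$\Peak(D)=\{i\ge2\mid i\in D,\ i-1\notin D\}$. Stembridge's peak
functions are
\[ K_P=2^{|P|+1}\sum_{D}F_D, \]
summed over the $D$ that contain exactly one of $i-1,i$ for each
$i\in P$. Up to the power of $2$, these are the shifted fundamental
quasisymmetric functions of \cite{Assaf18}.

\begin{theorem}[\cite{Stem}]\label{thm:stem}
  The linear map $\theta$ with $\theta(1)=1$ and
  $\theta(F_D)=K_{\Peak(D)}$ is a ring homomorphism. It maps $\Lambda$
  to $\Gamma$, with $\theta(h_n)=Q_{(n)}$. If
  $\Phi_\mu=\sum_TF_{\Des(T)}$, summed over the standard shifted
  tableaux of shape $\mu$, then $\theta(\Phi_\mu)=Q_\mu$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted LLT polynomials}
\label{s:LLT}

We record the relative positions of the shapes in an LLT polynomial by
real contents. A \emph{configuration} $(\mu,\bn)$ consists of the shifted
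diagram of a nonempty strict partition $\mu$, and a tuple
$\bn=(\nu^1,\dots,\nu^k)$ of partitions and ribbons with real
\emph{offsets} $t_1,\dots,t_k$. A cell $u$ on diagonal $d$ has
\emph{content} $c(u)=d$ if it lies in $\mu$, and $c(u)=d+t_j$ if it lies
in $\nu^j$. We require that $0,t_1,\dots,t_k$ be distinct modulo $\Z$,
and that all cells of $\bn$ have positive content. Two cells
\emph{attack} each other if $0<|c(u)-c(v)|<1$.

A \emph{standard filling} $T$ numbers all the cells $1,2,\dots$ so that
entries increase along the rows and columns of each shape. We set
\begin{align*}
  \Des(T)&=\{i\mid c(T^{-1}(i))>c(T^{-1}(i+1))\},\\
  \asc(T)&=\#\{(u,v)\mid 0<c(v)-c(u)<1,\ T(u)<T(v)\}.
\end{align*}
The attacking pairs not counted by $\asc$ are the usual LLT inversions.
Counting these instead only replaces $q$ by $q^{-1}$ and multiplies by a
power of $q$.

\begin{definition}
  The \emph{shifted LLT polynomial} of $(\mu,\bn)$ is
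  \[ \Q_{\mu,\bn}(X;q)=\sum_Tq^{\asc(T)}K_{\Peak(\Des(T))}(X), \]
  summed over the standard fillings.
\end{definition}

Thus $\Q_{\mu,\bn}=\theta(\F_{\mu,\bn})$, where
$\F_{\mu,\bn}=\sum_Tq^{\asc(T)}F_{\Des(T)}$. The function
$\F_{\mu,\bn}$ need not be symmetric. At $q=1$, the shuffle rule for
multiplying fundamental quasisymmetric functions gives
\begin{equation}\label{e:q1}
  \F_{\mu,\bn}=\Phi_\mu\prod_js_{\nu^j},\qquad
  \Q_{\mu,\bn}=Q_\mu\prod_j\theta(s_{\nu^j}).
\end{equation}
For a ribbon $\nu$, the factor $\theta(s_\nu)$ is a ribbon Schur
$Q$-function.

\begin{theorem}\label{thm:main}
  For every configuration $(\mu,\bn)$, the function $\Q_{\mu,\bn}$ is
  symmetric, and
  \[ \Q_{\mu,\bn}(X;q)=\sum_\gamma f^{\gamma}_{\mu,\bn}(q)\,Q_\gamma(X)
  \qquad\text{with}\qquad f^{\gamma}_{\mu,\bn}(q)\in\Z_{\ge0}[q]. \]
\end{theorem}

For example, if $\mu=(2,1)$ and $\bn$ consists of two single cells with
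contents $1/2$ and $5/4$, then the $20$ standard fillings give
\[ \Q_{\mu,\bn}=(q+q^2+q^3+q^4)\,Q_{(4,1)}+(2q^2+2q^3)\,Q_{(3,2)}. \]
The coefficient of $q$ is $Q_{(4,1)}$, which is not a nonnegative
combination of the functions $\theta(s_\lambda)$. Some restriction on
contents is needed for symmetry: the same $\mu$ with one cell of content
$-1/2$ gives $(1+q)K_{\{2\}}+(q+q^2)K_{\{3\}}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crossing a diagonal}
\label{s:crossing}

The following relation is akin to the linear relations among
unicellular LLT polynomials in \cite{Lee}. In it, we also allow the
shifted diagram to be replaced by an ordinary one with offset $0$.

\begin{lemma}\label{lem:cross}
  Let $C$ be a component of a configuration that is a partition or is
  the shifted diagram, and let $n_e$ be its number of cells on diagonal
  $e$. Let $b$ be a component with one cell. Fix a diagonal $d$ of $C$,
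  possibly empty, with $d\ge1$ if $C$ is shifted. Let $\F^-$ and $\F^+$
  be the values of $\F$ when the content of $b$ is just below and just
  above that of diagonal $d$. Then
  \begin{equation}\label{e:cross}
    q^{-\kappa}\F^-=\F^++(q-1)\,q^{n_d}\,\F^{\mathrm{glue}},
    \qquad \kappa=n_d-n_{d+1}-[d=0].
  \end{equation}
  Here $\F^{\mathrm{glue}}$ is obtained by deleting $b$ and adding to
  $C$ its addable cell on diagonal $d$. It is zero if there is no such
  cell.
\end{lemma}

\begin{proof}
  Given $T$, let $C'\subseteq C$ be the shape formed by the entries
  less than $T(b)$, and let $m_e$ be its number of cells on diagonal
  $e$. For the two positions of $b$, the pairs between $b$ and $C$
  contribute to $\asc(T)$ the amounts
  \[ a^-(T)=m_{d-1}+n_d-m_d,\qquad a^+(T)=m_d+n_{d+1}-m_{d+1}. \]
  All other contributions agree. We have $a^--a^+=\kappa+\tau$, where
  $\tau=m_{d-1}-2m_d+m_{d+1}+[d=0]$. This number is $1$ if $C'$ has an
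  addable cell on diagonal $d$, is $-1$ if it has a removable one, and
  is $0$ otherwise.

  If $\tau=0$, then no entry on diagonal $d$ is consecutive with
  $T(b)$. So $T$ contributes equally to $q^{-\kappa}\F^-$ and $\F^+$.

  Suppose that $\tau=1$ and the addable cell $u$ lies in $C$.
  Interchanging the entries of $b$ and $u$ gives a standard filling
  $T'$ with $\tau=-1$, and every filling with $\tau=-1$ arises exactly
  once. The interchange increases $m_d$ by one and fixes $m_{d\pm1}$, so
  $a^-(T)=\kappa+a^+(T')$ and $a^-(T')=\kappa+a^+(T)$. The cells $b$ and
  $u$ attack the same cells of the other components. Moreover, the
  descent set of $T$ for either position of $b$ equals that of $T'$ for
  the other position. So the pair $T,T'$ also contributes equally.

  The remaining fillings have $\tau=1$ and $u\notin C$. Identifying $b$
  with $u$, they are precisely the standard fillings of the glued
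  configuration, with the same descent sets. They have $a^+=n_d$ and
  $a^-=\kappa+n_d+1$, which gives the last term.
\end{proof}

Until Section~\ref{s:gluing}, the tuple $\bn$ consists of $N$ single
cells, and we replace it by the list of contents $c=(c_1,\dots,c_N)$. We
fix $r\ge1$ and allow $\mu$ to be any strictly decreasing sequence in
$\Z^r$. The $c_a$ may be any real numbers with $0,c_1,\dots,c_N$
distinct modulo $\Z$. We call $(\mu,c)$ \emph{positive} if $\mu_r$ and
all $c_a$ are positive. Write $\ep_i$ for the unit vectors of $\Z^r$,
and set
\begin{gather*}
  \delta=(r,\dots,2,1),\qquad \alpha=\mu-\delta,\\
  \ell(a)=\#\{b\mid c_a-1<c_b<c_a\},\qquad
  o(a)=\#\{j\mid \mu_j-1<c_a<\mu_j\}.
\end{gather*}
Let $\LLT_c\in\Lambda[q]$ be the unicellular LLT polynomial
$\sum q^{\asc(T)}F_{\Des(T)}$ of the single cells alone.

We \emph{sweep} $c$ by increasing all contents at the same speed. This
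preserves the attacking relation among the single cells, and they cross
the integers one at a time. Write $c^-$ and $c^+$ for the contents just
before and just after a cell $b$ crosses an integer $d$. With
$y=(y_1,\dots,y_r)$, define
$R(\mu,c)\in\Lambda(X)\otimes\Z[y^{\pm1}]^{S_r}[q]$ recursively by
\begin{equation}\label{e:R}
\begin{aligned}
  R(\mu,c)&=s_\alpha(y)\LLT_c(X)&&\text{if all }c_a>\mu_1,\\
  R(\mu,c^-)&=R(\mu,c^+)+(q-1)q^{\ell(b)}R(\mu+\ep_i,c\setminus b)
  &&\text{if }d=\mu_i,
\end{aligned}
\end{equation}
with no change when $d$ is not an entry of $\mu$. A term whose first
argument is not strictly decreasing is zero. Adding $1$ to all $\mu_i$
and $c_a$ multiplies $R$ by $y_1\cdots y_r$.

For partitions $\alpha$ with at most $r$ parts and $g\in\Lambda$, define
the linear map
\[ \ev\big(s_\alpha(y)g(X)\big)=\Phi_{\alpha+\delta}\,g. \]

\begin{proposition}\label{prop:R}
  If $(\mu,c)$ is positive, then
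  $\F_{\mu,c}=q^{\sum_an_{\lceil c_a\rceil}(\mu)}\ev R(\mu,c)$. For all
  $(\mu,c)$, the operator $\partial=\sum_jy_j^{-1}+p_1^\perp$ satisfies
  \begin{equation}\label{e:branch}
    \partial R(\mu,c)=\sum_jR(\mu-\ep_j,c)
    +\sum_aq^{o(a)+\ell(a)}R(\mu,c\setminus a).
  \end{equation}
\end{proposition}

\begin{proof}
  Set $\stat(T)=\asc(T)-\sum_an_{\lceil c_a\rceil}(\mu)$. This counts
  the pairs of single cells counted by $\asc$, together with the single
  cells $a$ for which $\lceil c_a\rceil$ is a part of the shifted shape
  filled before $a$.

  We claim that $\sum_Tq^{\stat(T)}F_{\Des(T)}$ satisfies \eqref{e:R}.
  If all $c_a>\mu_1$, then it equals $\Phi_\mu\LLT_c$ by the shuffle
  rule. For a crossing, apply Lemma~\ref{lem:cross}. There is an
  addable cell on diagonal $d$ exactly when $d=\mu_i$ and $\mu+\ep_i$ is
  strict. In that case $n_d=n_{d+1}$, and adding the cell increases
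  $\sum_{a\ne b}n_{\lceil c_a\rceil}$ by $\ell(b)$. So \eqref{e:cross}
  becomes \eqref{e:R}, and the first statement follows.

  For \eqref{e:branch}, we may translate $(\mu,c)$ so that it is
  positive and $\mu_r>N+1$. The ordinary diagram of $\alpha+(r^r)$
  agrees with the shifted diagram of $\mu$ on the diagonals $d\ge0$. The
  same argument shows that its generating function
  $\sum_Tq^{\stat(T)}F_{\Des(T)}$ is the image of $R(\mu,c)$ under
  \[ \ev^\circ:\ s_\alpha(y)g(X)\mapsto s_{\alpha+(r^r)}(X)\,g(X). \]
  This map carries $\partial$ to $p_1^\perp$, which deletes the largest
  entry of $T$. If that entry lies in the diagram, then $\stat$ is
  unchanged. If it is the single cell $a$, then $\stat$ drops by
  $o(a)+\ell(a)$. So \eqref{e:branch} holds after applying $\ev^\circ$.

  Finally, $\ev^\circ$ is injective on the span of the terms with
  $\alpha_r\ge N\ge\deg g$. Indeed, it is the substitution $X=y+X'$
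  followed by $s_{\alpha'}(y)s_\beta(X')\mapsto s_{(\alpha'+(r^r),\beta)}$,
  and in this range the concatenations are distinct partitions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules for single cells}
\label{s:modules}

Let $U\subset V$ be complex vector spaces of dimensions $n\ge N$ and
$n+r$. Let $Y=V/U$, and let $H\subset\GL(V)$ be the stabilizer of $U$.
Choose a basis $\xi_1,\dots,\xi_r$ of $Y^*$, and let $H'\subset H$ be the
stabilizer of all the subspaces $\langle\xi_1,\dots,\xi_j\rangle$. Write
$x=(x_1,\dots,x_n)$ for the weights of $U$, and $y_j$ for the character
of $H'$ dual to $\xi_j$.

All modules are rational. The functor $\Ind=\Ind_{H'}^H$ is left exact
and commutes with tensoring by $H$-modules. The module $\Ind y^\alpha$
is the Schur module $S_\alpha Y$ if $\alpha$ is weakly decreasing, and
is zero otherwise \cite{Jan}.

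Let $E$ be a graded $H$-module over a polynomial ring in $k$ variables
of degree one, on which $H$ acts trivially. We set
\[ \ch E=\sum_dq^d\ch E_d,\qquad R_E=(1-q)^k\ch E. \]
Our modules are polynomial of degree at most $n$ for $\GL(U)$, so their
characters can be written uniquely in terms of $y$ and symmetric
functions of the alphabet $X=x+y$. We always write $R_E$ in this way.
The notation $q^dE$ denotes a shift in degree.

Let $A=\C[z_1,\dots,z_N]$. On $V^{\otimes N}\otimes A$, let $s_{ab}$
interchange the tensor factors $a$ and $b$, and let $\xi_j^a$ apply
$\xi_j$ to factor $a$. Both operators are $A$-linear.

\begin{definition}
  For weakly decreasing $\mu\in\Z^r$, let $L(\mu,c)$ be the
  $H'$-module of all $f\in V^{\otimes N}\otimes A$ such that
  \begin{align}
    (1+s_{ab})f&\equiv0\pmod{z_a-z_b}&&\text{whenever $a$ attacks $b$},
    \label{e:edge}\\
    \xi_j^af&\equiv0\pmod{z_a}&&\text{whenever }c_a<\mu_j.\label{e:flag}
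  \end{align}
  Set $E(\mu,c)=\Ind(y^\alpha\otimes L(\mu,c))$.
\end{definition}

We have $E(\mu,c)\subseteq S_\alpha Y\otimes V^{\otimes N}\otimes A$,
and $E(\mu,c)=0$ unless $\mu$ is strictly decreasing.

We start from a theorem of Masuda and Sato \cite{MS} on twins of
Hessenberg varieties. Consider the functions $f:S_N\to A$ with
$f(w)\equiv f(ws_{ab})\pmod{z_a-z_b}$ whenever $a$ attacks $b$, with
$S_N$ acting by left translation of the argument. They form a free
$A$-module. The graded Frobenius characteristic of its quotient by
$(z_1,\dots,z_N)$ is the unicellular LLT polynomial counted by
inversions, which is $\omega\LLT_c$. Twisted by the sign
representation, this module is the multilinear weight space of the
module defined by \eqref{e:edge}. By Schur--Weyl duality,
\begin{equation}\label{e:far}
  \text{if all $c_a>\mu_1$, then $E(\mu,c)$ is free and }
  R_{E(\mu,c)}=s_\alpha(y)\LLT_c(X).
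\end{equation}

The next two lemmas give upper bounds that match \eqref{e:R} and
\eqref{e:branch}.

\begin{lemma}\label{lem:seq}
  Let $\mu$ be strictly decreasing. When $b$ crosses $d=\mu_i$, there
  is an exact sequence of graded $H$-modules over $A$
  \begin{equation}\label{e:seq}
    0\to E(\mu,c^-)\to E(\mu,c^+)\to q^{\ell(b)}E(\mu+\ep_i,c\setminus b),
  \end{equation}
  where $z_b$ acts by zero on the last term. Crossing any other integer
  does not change $E$.
\end{lemma}

\begin{proof}
  The crossing removes only the condition \eqref{e:flag} for $(b,i)$.
  So $L(\mu,c^-)$ is the kernel of the map
  $f\mapsto g=\xi_i^bf|_{z_b=0}$ on $L(\mu,c^+)$. Since
  $\xi_j^bf\equiv0\pmod{z_b}$ for $j<i$, this map is $H'$-equivariant
  once the target is twisted by $y_i$. Let $\pi$ be the product of the
  $z_a$ over the $\ell(b)$ cells $a\ne b$ with $d-1<c_a<d$. It suffices
  to show that $g\in\pi L(\mu+\ep_i,c\setminus b)$ and then apply
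  $\Ind$.

  The tensor $g$ inherits the conditions that do not involve $b$. If
  $d<c_a<d+1$, then $\xi_i^a\xi_i^bf$ is divisible by $z_a-z_b$ by
  \eqref{e:edge}, which gives the new condition for $(a,i)$.

  Now let $d-1<c_a<d$. At $z_a=z_b=0$, the tensor $f$ is alternating in
  the factors $a,b$ and is killed by $\xi_i^a$. Hence $z_a$ divides $g$.
  It remains to show that $z_a^2$ divides $\xi_j^ag$ for $j\le i$. Set
  $f_1=\xi_j^a\xi_i^bf$ and $f_2=\xi_i^a\xi_j^bf$. Both are divisible by
  $z_a$, so by \eqref{e:edge} their sum is divisible by $z_a(z_a-z_b)$.
  If $j=i$, then $f_1=f_2$. If $j<i$, then $f_2$ vanishes at $z_b=0$. In
  both cases $z_a^2$ divides $f_1|_{z_b=0}$.
\end{proof}

Let $\partial E$ be the sum of the polynomial $\GL(U)$-submodules of
$V^*\otimes E$. By the Pieri rule, its character is $\partial\ch E$.

\begin{lemma}\label{lem:filt}
  For $\mu$ strictly decreasing, $\partial E(\mu,c)$ is an $H$-submodule
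  of $V^*\otimes E(\mu,c)$. It has a filtration whose quotients embed in
  the modules
  \[ E(\mu-\ep_j,c)\quad(1\le j\le r),\qquad
  q^{o(a)+\ell(a)}E(\mu,c\setminus a)[z_a]\quad(1\le a\le N), \]
  one in each.
\end{lemma}

\begin{proof}
  Since $n\ge N$, an element of the $\GL(U)$-polynomial part of
  $\Hom(V,V^{\otimes N})\otimes A$ can be written uniquely as
  \[ \varphi(v)=\sum_j\xi_j(v)f_j+\sum_av^{(a)}\otimes g_a. \]
  Here $v^{(a)}$ is $v$ placed in factor $a$, and $g_a$ is a tensor in
  the other factors. These maps form an $H$-submodule. Suppose that
  $\varphi(v)\in L(\mu,c)$ for all $v$. Apply \eqref{e:edge} and
  \eqref{e:flag}, and use uniqueness. We find that each $f_j$ satisfies
  \eqref{e:edge}, that $g_a\in L(\mu,c\setminus a)[z_a]$, and that
  \begin{align*}
    g_a&\equiv-s_{ab}g_b\pmod{z_a-z_b}&&\text{whenever $a$ attacks $b$},\\
    \xi_i^af_j&\equiv-[i=j]\,g_a\pmod{z_a}&&\text{whenever }c_a<\mu_i.
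  \end{align*}

  Give $f_j$ the position $\mu_j-1$ and $g_a$ the position $c_a$. Filter
  by requiring the components in an initial segment of positions to
  vanish. As $f_r,\dots,f_1$ occur in this order, the filtration is
  $H'$-stable, and on the quotient for $f_j$ the action is twisted by
  $y_j^{-1}$.

  If all components before $f_j$ vanish, then $f_j\in L(\mu-\ep_j,c)$.
  If all components before $g_a$ vanish, then $g_a$ is divisible by
  $z_a-z_b$ for the $\ell(a)$ earlier cells $b$ attacking $a$, and by
  $z_a^{o(a)}$. These factors are coprime to the moduli defining
  $L(\mu,c\setminus a)$, so the quotient of $g_a$ by their product still
  lies in $L(\mu,c\setminus a)[z_a]$. Now tensor with $y^\alpha$ and
  apply the left exact functor $\Ind$.
\end{proof}

\begin{theorem}\label{thm:free}
  The module $E(\mu,c)$ is free over $A$, and $R_{E(\mu,c)}=R(\mu,c)$.
  The last map in \eqref{e:seq} is surjective, and the embeddings in
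  Lemma~\ref{lem:filt} are isomorphisms.
\end{theorem}

\begin{proof}
  We use induction on $N$, the case $N=0$ being clear. Set
  \[ \Delta(\mu,c)=\ch E(\mu,c)-R(\mu,c)/(1-q)^N. \]
  This vanishes when all $c_a>\mu_1$, by \eqref{e:far}. By \eqref{e:R}
  and induction, $\Delta(\mu,c^-)-\Delta(\mu,c^+)$ is the character of
  the cokernel of the last map in \eqref{e:seq}. Thus $\Delta(\mu,c)$ is
  the character of the sum of the cokernels met in the sweep.

  Subtracting \eqref{e:branch} from the bound in Lemma~\ref{lem:filt}
  gives, coefficientwise,
  \[ \partial\Delta(\mu,c)\le\sum_j\Delta(\mu-\ep_j,c). \]
  Fix $c$ and a power of $q$, and let $h(\mu)\ge0$ be the dimension of
  the corresponding part of $\Delta(\mu,c)$. Set $h(\mu)=0$ if $\mu$ is
  not strictly decreasing. The term $\sum_jy_j^{-1}$ of $\partial$
  multiplies dimensions by $r$, and the term $p_1^\perp$ contributes
  nonnegatively. Therefore
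  \[ h(\mu)\le\frac1r\sum_jh(\mu-\ep_j). \]
  The function $h$ grows at most polynomially, since the number of
  cokernels is bounded in terms of $r$ and $N$. It vanishes once
  $\mu_1<\min c_a$. Iterate the inequality $t$ times. Among the $r^t$
  resulting terms, only those that use $\ep_1$ a bounded number of times
  can be nonzero, and these form an exponentially small fraction.
  Letting $t\to\infty$ gives $h=0$.

  Hence $\Delta=0$ and all the cokernels vanish. By \eqref{e:branch},
  the bound in Lemma~\ref{lem:filt} is attained. Finally, in
  \eqref{e:seq} the last term is free over $A/(z_b)$. So if the middle
  term is free over $A$, then so is the first, and freeness follows from
  \eqref{e:far} by reversing the sweep.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A vanishing theorem}
\label{s:vanishing}

From now on we fix a bound $m$ on the degrees of our modules and on the
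number of unshifted cells, and we take $n>2m$. Extend the Hall inner
product so that the products $s_\beta(X)s_\eta(y)$, for all weakly
decreasing $\eta\in\Z^r$, are orthonormal. In the second argument of
$\Ext$ we continue to read $X$ as the alphabet $x+y$ of $V$. For a
polynomial $H$-module $T$ in the \emph{first} argument, we write
$\chi_T(X,y)$ for its character with $X$ read as the alphabet $x$ of
$U$.

\begin{lemma}\label{lem:bott}
  Let $T$ be a polynomial $H$-module of degree at most $m$.
  \begin{enumerate}
  \item If $F$ is a polynomial $\GL(V)$-module and $\alpha_r\ge-1$, then
    $\Ext^i_H(T,S_\alpha Y\otimes F)=0$ for $i>0$, and
    \[ \dim\Hom_H(T,S_\alpha Y\otimes F)
    =\langle\chi_T,\ s_\alpha(y)\ch F(X)\rangle. \]
  \item If $M$ has no polynomial $\GL(U)$-constituent, then
    $\Ext^i_H(T,M)=0$ for all $i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $\Ext^i_H(T,M)=H^i(\GL(V)/H,T^*\otimes M)^{\GL(V)}$, and we
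  compute with Bott's theorem \cite{Jan}. We may assume that
  $T=S_\gamma Y\otimes S_\beta U$ is irreducible.

  The constituents of $T^*\otimes S_\alpha Y$ have highest weights
  \[ (\eta_1,\dots,\eta_r,0,\dots,0,\dots,-\beta_2,-\beta_1), \]
  with $\eta_r\ge-1-m$ and at least $m+1$ zeros. If $\eta_r<0$, then the
  weight is singular and there is no cohomology. Otherwise it is
  dominant and there is only $H^0$. The dual of this $H^0$ is
  polynomial only for $\eta=0$, when it is $S_\beta V$. The weight
  $\eta=0$ occurs once if $\alpha=\gamma$, and not at all otherwise.
  This proves (1).

  In (2), the highest weight of every constituent of $T^*\otimes M$ has
  negative last entry. By Bott's theorem, the trivial representation
  does not occur in its cohomology.
\end{proof}

\begin{definition}
  A graded polynomial $H$-module $E$ over a polynomial ring is
  \emph{good} if it is free of finite rank, and
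  $\Ext^i_H(U^{\otimes a}\otimes V^{\otimes b},E)=0$ for all $i>0$ and
  all $a,b\ge0$.
\end{definition}

Only the case where $a+b$ is the degree of $E$ as a polynomial module
matters, since otherwise the scalars in $H$ act by different characters.

\begin{theorem}\label{thm:good}
  If $(\mu,c)$ is positive, then $E(\mu,c)$ is good.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:free}, the sequences \eqref{e:seq} are short
  exact. At the end of a sweep, each graded piece of $E$ has the form
  $S_\alpha Y\otimes F$ of Lemma~\ref{lem:bott}. Using the long exact
  sequences and induction on $N$, we obtain two facts for positive
  contents $c$.

  First, if $\mu_r=0$, then $\Ext^i_H(T,E(\mu,c))=0$ for all $i$ and all
  polynomial $T$ of degree at most $m$. Indeed, no cell crosses $0$, so
  every module that arises has $\alpha_r=-1$.

  Second, let $\mu_r>0$ and $T=U^{\otimes a}$. If $\alpha\ne0$, then all
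  the groups $\Ext^i_H(T,E(\mu,c))$ vanish, since every module that
  arises has $\alpha\ne0$ and $\chi_T$ does not involve $y$. If
  $\alpha=0$, then the last terms of \eqref{e:seq} have $\alpha\neq0$,
  so the groups are unchanged by the sweep. They therefore vanish for
  $i>0$.

  The second fact is the case $b=0$ of the theorem. For $b>0$, write
  $T=U^{\otimes a}\otimes V^{\otimes(b-1)}$. By Lemma~\ref{lem:bott}(2),
  \[ \Ext^i_H(T\otimes V,E)=\Ext^i_H(T,V^*\otimes E)
  =\Ext^i_H(T,\partial E). \]
  By Theorem~\ref{thm:free}, $\partial E$ is filtered by the modules in
  Lemma~\ref{lem:filt}. Each of these is zero, or has $\mu_r=0$, or is a
  direct sum of shifts of a module for a positive pair. The result
  follows by the first fact and induction on $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partitions and ribbons}
\label{s:gluing}

We obtain larger shapes as cokernels of matrix factorizations
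\cite{Eis}.

\begin{lemma}\label{lem:MF}
  Let $E,E'$ be good modules over a polynomial ring $A$, and let
  $u\ne0$ be a linear form. Suppose that $\varphi:E'\to E$ and
  $\psi:E\to E'$ are homogeneous maps of $H$-modules over $A$ whose two
  composites are multiplication by $u$. Then the cokernel of $\varphi$
  is good over $A/(u)$.
\end{lemma}

\begin{proof}
  The map $\varphi$ is injective, so the long exact sequence gives the
  vanishing of $\Ext^i$ for $i>0$. The cokernel is killed by $u$ and has
  projective dimension at most one over $A$. By the Auslander--Buchsbaum
  formula, it is free over $A/(u)$.
\end{proof}

\begin{theorem}\label{thm:model}
  For every configuration $(\mu,\bn)$, there is a good module $E$ with
  $\ev R_E=\F_{\mu,\bn}$.
\end{theorem}

\begin{proof}
  Suppose first that all the $\nu^j$ are partitions. Set
  $A=\C[z_1,\dots,z_k]$ and $z_0=0$, and regard $\mu$ as component $0$.
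  The group $H\times\GL(V)^k$ acts on
  \[ M=S_\alpha Y\otimes S_{\nu^1}V\otimes\cdots\otimes S_{\nu^k}V. \]
  For all choices of offsets simultaneously, we construct $E$ as a
  graded $A$-submodule spanning $M\otimes\C(z_1,\dots,z_k)$. Here $H$
  acts diagonally, and $M$ is placed in a degree that does not depend on
  the offsets. We require the following for each prime $\p$ of height
  one.
  \begin{enumerate}
  \item[(a)] If $\p=(z_i-z_j)$ with $0\le i<j$, then $E_\p$ depends only
    on the attacking relation between components $i$ and $j$, and it is
    stable under the subgroup where $g_i=g_j$.
  \item[(b)] For any other $\p$, the localization $E_\p$ does not depend
    on the offsets and is stable under the whole group.
  \end{enumerate}

  We use induction on $\sum_j(|\nu^j|-1)$. For single cells, take
  $\prod_az_a^{n_{\lceil c_a\rceil}(\mu)}E(\mu,c)$. It is good with the
  correct character by Proposition~\ref{prop:R} and
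  Theorems~\ref{thm:free} and \ref{thm:good}. Properties (a) and (b)
  follow by localizing \eqref{e:edge} and \eqref{e:flag}.

  Otherwise, write some $\nu^j$ as a nonempty partition $C$ with a cell
  added on diagonal $d$. Replace $\nu^j$ by $C$ and a single cell $b$.
  Let $E^\pm$ be the modules for the two positions of $b$ in
  Lemma~\ref{lem:cross}, over the ring $A[z_b]$, and set $u=z_j-z_b$. By
  (a) and (b), $E^+$ and $E^-$ agree at every prime of height one other
  than $(u)$.

  By the Pieri rule, their common space $M$ is a direct sum
  $\bigoplus M_{C'}$ over the partitions $C'$ obtained by adding a cell
  to $C$. The summands are irreducible and pairwise nonisomorphic for
  the subgroup $g_j=g_b$. By Burnside's theorem, the localization of
  $E^\pm$ at $(u)$ is therefore generated by
  $\bigoplus u^{e^\pm(C')}M_{C'}$ for some integers $e^\pm(C')$.

  In each weight space, the determinant of the transition matrix between
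  homogeneous bases of $E^-$ and $E^+$ is a constant times a power of
  $u$. Comparing degrees gives
  \[ \frac{d}{dq}\big(R_{E^-}-R_{E^+}\big)\Big|_{q=1}
  =\sum_{C'}\big(e^-(C')-e^+(C')\big)\ch M_{C'}. \]
  Apply $\ev$, and compute the left side by \eqref{e:cross} and
  \eqref{e:q1}. The functions $\ev\ch M_{C'}$ are a common nonzero
  multiple of the $s_{C'}$, so they are linearly independent. We conclude
  that $e^-(C')-e^+(C')=\kappa+[C'=\nu^j]$. A free module is the
  intersection of its localizations in height one, so
  \begin{equation}\label{e:nest}
    uE^+\subseteq u^{-\kappa}E^-\subseteq E^+.
  \end{equation}
  By Lemma~\ref{lem:MF}, the module $E=E^+/u^{-\kappa}E^-$ is good over
  $A=A[z_b]/(u)$. By \eqref{e:cross},
  \[ \ev R_E=\frac{\F^+-q^{-\kappa}\F^-}{1-q}=q^{n_d}\F_{\mu,\bn}, \]
  and we shift its degrees by $-n_d$.

  Dividing by $u^{e^+(\nu^j)}$ identifies the generic fiber of $E$ with
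  $M_{\nu^j}\otimes\C(z_1,\dots,z_k)$. By (a), this identification does
  not depend on the offsets. Let $\p$ be a prime of height one in $A$,
  with preimage $\mathfrak q$ in $A[z_b]$. Then $E_\p$ is determined by
  the modules $E^\pm_{\mathfrak q}$. These are the intersections of the
  localizations of $E^\pm$ at the primes of height one in $\mathfrak q$.
  Among the differences of variables, $\mathfrak q$ contains, up to
  sign, only $u$ and the differences whose images generate $\p$. So (a)
  and (b) pass to $E$. This completes the case of partitions.

  Now suppose there are ribbons. Break each into single cells, and
  perturb their contents so that consecutive cells $a,b$ of a ribbon
  have $c_b-c_a$ just below or just above $1$. These choices can be made
  independently for all consecutive pairs, and they affect no other
  attacking relation. For each pair, \eqref{e:nest} applies with
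  $\kappa=0$ and $u=z_a-z_b$. We obtain a cube of good modules, with
  commuting maps $E^-\hookrightarrow E^+$ and $u:E^+\to E^-$ in each
  direction.

  For one such pair, write $\F_<$ and $\F_>$ for the contributions of
  the fillings with $T(a)<T(b)$ and $T(a)>T(b)$. Then
  $\F^+=\F_<+\F_>$ and $\F^-=q\F_<+\F_>$. Hence $\ev R$ takes the values
  $\F_<$ on $E^+/E^-$ and $\F_>$ on $E^-/uE^+$. Take whichever cokernel
  imposes the order prescribed by the ribbon. The maps in the other
  directions descend to it, and their linear forms remain independent.
  Applying Lemma~\ref{lem:MF} once in each direction gives the required
  module.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schur $Q$-positivity}
\label{s:positivity}

Call $w\in S_\infty$ \emph{two-step} if its descents lie in $\{n,n+r\}$.
The Schubert polynomials of these permutations form a basis for the
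polynomials in $n+r$ variables that are symmetric in the first $n$ and
in the last $r$. For $\ell(w)\le m$ we write them as $\Sch_w(X,y)$, with
$X$ in the first $n$ variables.

Let $V_1\subset V_2\subset\cdots$ be a complete flag with $V_n=U$ and
$V_{n+r}=V$. For $w\in S_\infty$, let $l_j=\#\{i<j\mid w(i)>w(j)\}$ and
$T_w=\bigotimes_j\bigwedge^{l_j}V_{j-1}$. Write $v\prec w$ if $v^{-1}$
precedes $w^{-1}$ lexicographically. We use the following facts about
modules for the upper triangular group of this flag.

\begin{theorem}[\cite{KP,W15,W16}; see also {\cite[\S\S4--5]{Lam}}]
  \label{thm:KP}
  The wedge of the inversions of $w$, whose weight is the Lehmer code of
  $w$, generates a submodule $\KP_w\subseteq T_w$ with character
  $\Sch_w$. Every weight of $T_w$ is the Lehmer code of some
  $v\succeq w$. Every tensor product of modules $\bigwedge^lV_j$ has a
  filtration whose quotients, starting from the submodule, are
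  $\KP_{v_1},\KP_{v_2},\dots$ with $v_1\preceq v_2\preceq\cdots$.
\end{theorem}

\begin{proposition}\label{prop:dual}
  If $E$ is good and $w$ is two-step, then
  $\langle\Sch_w,R_E\rangle$ has nonnegative coefficients.
\end{proposition}

\begin{proof}
  Let $\overline E$ be the quotient of $E$ by the variables, so that
  $\ch\overline E=R_E$. The Koszul resolution of $\overline E$ consists
  of sums of shifts of $E$. Hence
  $\Ext^i_H(U^{\otimes a}\otimes V^{\otimes b},\overline E)=0$ for
  $i>0$. Let $B\subset H$ be the stabilizer of $V_1,\dots,V_{n+r}$. For
  $H$-modules, $\Ext_B$ and $\Ext_H$ agree \cite{Jan}.

  Let $w$ be two-step. Its inversions $(i,j)$ have $j>n$, with $i\le n$
  if $j\le n+r$, and with $i\le n+r$ always. So the generator of $\KP_w$
  lies in the submodule
  \[ T'_w=\bigotimes_{n<j\le n+r}{\textstyle\bigwedge^{l_j}}U\ \otimes
  \bigotimes_{j>n+r}{\textstyle\bigwedge^{l_j}}V \]
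  of $T_w$. Filter $T'_w$ as in Theorem~\ref{thm:KP}. All labels are
  two-step, by the symmetry of its character. All labels are $\succeq w$,
  and the code of $w$ is a weight of $T'_w$, so the first label is $w$.
  We obtain an exact sequence
  \[ 0\to\KP_w\to T'_w\to T''_w\to0, \]
  where $T''_w$ is filtered by modules $\KP_v$ with $v$ two-step. Also,
  $T'_w$ is a summand of some $U^{\otimes a}\otimes V^{\otimes b}$.
  Therefore $\Ext^i_B(\KP_w,\overline E)$ embeds in
  $\Ext^{i+1}_B(T''_w,\overline E)$ for $i>0$. Since $\Ext^i_B$ vanishes
  for large $i$, descending induction shows that
  $\Ext^i_B(\KP_w,\overline E)=0$ for all two-step $w$ and all $i>0$.

  The Euler characteristic of $\Ext_B$ depends only on the two
  characters. The characters of the modules $S_\alpha Y\otimes F$, with
  $\alpha$ a partition, span those of all polynomial $H$-modules in our
  range of degrees. So Lemma~\ref{lem:bott}(1) gives
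  \[ \langle\Sch_w,R_E\rangle=\sum_dq^d\dim\Hom_B(\KP_w,\overline E_d).
  \qedhere \]
\end{proof}

It remains to express Schur $Q$-coefficients in these terms. For a
strict partition $\gamma$, define
\[ \Psi_\gamma(X,y)=\sum_\alpha s_\alpha(y)\,Q_{\gamma/(\alpha+\delta)}(X), \]
summed over the partitions $\alpha$ with at most $r$ parts.

\begin{proposition}\label{prop:Psi}
  If $|\gamma|-|\delta|\le m$, then $\Psi_\gamma$ is a nonnegative
  combination of the two-step Schubert polynomials $\Sch_w(X,y)$.
\end{proposition}

\begin{proof}
  Take $K$ large. Let $Z$ be the variety of flags
  $\mathcal U_1\subset\mathcal U_2\subset\C^K$ of dimensions $n$ and
  $n+r$, and set $\mathcal Y=\mathcal U_2/\mathcal U_1$. Let $X$ and $y$
  be the Chern roots of $\mathcal U_1^*$ and $\mathcal Y^*$. In the
  degrees we need, the two-step Schubert polynomials are the Schubert
  basis of $H^*(Z)$.

  Let $\pi:\widetilde Z\to Z$ be the bundle of Lagrangian subspaces
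  $\mathcal W'\subset\mathcal Y\oplus\mathcal Y^*$. The preimage
  $\mathcal W$ of $\mathcal W'$ in
  $\mathcal U_2\oplus\mathcal U_1^\perp$ is Lagrangian in
  $\C^K\oplus(\C^K)^*$. This defines a map $\iota$ from $\widetilde Z$
  to the Lagrangian Grassmannian. By Pragacz's theorem \cite{Pra}, the
  Schubert class $\sigma_\gamma$ is the image of $Q_\gamma$ under
  $Q_{(j)}\mapsto c_j(\mathcal W^*)$. By Kleiman's theorem \cite{Kle},
  $\pi_*\iota^*\sigma_\gamma$ is effective, and so it is a nonnegative
  combination of Schubert classes. We show that it equals $\Psi_\gamma$.

  We have
  \[ c(\mathcal W^*)=\frac{c(\mathcal U_1^*)}{c(\mathcal U_1)}\cdot
  \frac{c(\mathcal W'^*)}{c(\mathcal Y)}. \]
  The first factor is $\sum_jQ_{(j)}(X)$. Let $Q'_\lambda$ be the image
  of $Q_\lambda$ when $\sum_jQ_{(j)}$ is sent to the second factor. Then
  $\iota^*\sigma_\gamma=\sum_\lambda Q_{\gamma/\lambda}(X)Q'_\lambda$.
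  Localization along the fibers gives
  \begin{equation}\label{e:loc}
    \pi_*Q'_\lambda=\sum_{\epsilon\in\{\pm1\}^r}
    \frac{Q_\lambda(y_i:\epsilon_i=1)}
    {\prod_{i\le j}(\epsilon_iy_i+\epsilon_jy_j)}.
  \end{equation}
  If $\ell(\lambda)>r$, then all terms vanish. If $\ell(\lambda)=r$, then
  only $\epsilon=(1,\dots,1)$ contributes. The factorization
  $Q_\lambda(y)=s_{\lambda-\delta}(y)\prod_{i\le j}(y_i+y_j)$
  \cite[III.8]{Mac} then gives $s_{\lambda-\delta}(y)$.

  To treat $\ell(\lambda)<r$, multiply \eqref{e:loc} by
  $P_\lambda(t_1,\dots,t_{r-1})$, sum over $\lambda$, and use the Cauchy
  identity. After clearing denominators, we obtain
  \[ \sum_\epsilon\ \prod_i\epsilon_i\prod_{i,k}(1+\epsilon_iy_it_k)
  \prod_{i<j}(\epsilon_iy_i-\epsilon_jy_j). \]
  This polynomial is alternating in $y$, odd in each $y_i$, and of
  degree at most $2r-2$ in each $y_i$. There are only $r-1$ odd
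  exponents available, so it is zero. The $P_\lambda(t_1,\dots,t_{r-1})$
  with $\ell(\lambda)<r$ are linearly independent, so \eqref{e:loc}
  vanishes for these $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $r=\ell(\mu)$, and let $m$ be the total number of cells. Let $E$
  be the module of Theorem~\ref{thm:model}, and write
  $R_E=\sum_\alpha s_\alpha(y)g_\alpha(X;q)$. The $g_\alpha$ have integer
  coefficients. By Theorem~\ref{thm:stem},
  \[ \Q_{\mu,\bn}=\theta(\ev R_E)=\sum_\alpha Q_{\alpha+\delta}\,
  \theta(g_\alpha). \]
  This lies in $\Gamma[q]$, so it is symmetric with integral Schur
  $Q$-coefficients.

  Let $[\ ,\ ]$ be the inner product on $\Gamma\otimes\mathbb Q$ for
  which the $P_\lambda$ and $Q_\lambda$ are dual bases. Comparing power
  sums gives $[f,\theta(g)]=\langle f,g\rangle$ for $f\in\Gamma$ and
  $g\in\Lambda$. Also
  $[P_\gamma,Q_\lambda h]=2^{\ell(\lambda)-\ell(\gamma)}[Q_{\gamma/\lambda},h]$
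  for $h\in\Gamma$ \cite[III.5, III.8]{Mac}. Therefore
  \[ f^\gamma_{\mu,\bn}(q)=[P_\gamma,\Q_{\mu,\bn}]
  =2^{r-\ell(\gamma)}\langle\Psi_\gamma,R_E\rangle. \]
  By Propositions~\ref{prop:dual} and \ref{prop:Psi}, every coefficient
  of this polynomial is nonnegative.
\end{proof}

\end{document}
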